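\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\bn}{\mathbf n}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Finite sums with gaps and almost automorphy]
{Finite sums with gaps, cubic recurrence sets and higher order almost automorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
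For each $d\in\N$, a combinatorial description of the Nil$_d$ Bohr$_0$-sets is obtained, up to sets of zero upper Banach density. Every Nil$_d$ Bohr$_0$-set meets all finite $SG_d$-sets with sufficiently many generators. Conversely, every set with this property contains a Nil$_d$ Bohr$_0$-set apart from a set of zero upper Banach density. The exceptional set cannot be omitted, and the converse fails for infinite $SG_d$-sets.

It is also shown that seven families used by Huang, Shao and Ye to describe the regionally proximal relation of order $d$ contain the same essential ultrafilters. Finally, their conjecture on cubic recurrence is settled. Whatever $d$ is, the dual families of the Poincar\'e and Birkhoff recurrence sets of order $d$ characterize the classical almost automorphic points, so the conjecture is false for every $d\ge2$. A corrected version is proved.
\end{abstract}

\maketitle

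\section{Introduction}

Return times in nilsystems are rich in additive structure, and one would like to recognize them by combinatorial tests. Huang, Shao and Ye \cite{HSY} (see also \cite{HSY16}) found a number of tests which agree on the return time sets of minimal systems. With these they described the regionally proximal relation of order $d$ and the $d$-step almost automorphic points. In this paper we find out how far the tests agree on arbitrary subsets of $\Z$, and we settle the conjecture of \cite{HSY} on cubic recurrence. We begin with the background and then state the results.

\subsection{Background}

\subsubsection{Nil-Bohr sets and almost automorphy of higher order}

A \emph{t.d.s.} $(X,T)$ is a compact metric space with a homeomorphism, and $N(x,U)=\{n\in\Z:T^nx\in U\}$. A \emph{family} $\F$ is an upward closed collection of subsets of $\Z$. Its dual $\F^*$ consists of the sets which meet every member of $\F$. A point $x$ is \emph{$\F$-recurrent} if $N(x,V)\in\F$ for all neighborhoods $V$ of $x$.

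A \emph{Nil$_d$ Bohr$_0$-set} is a set containing some $N(y,V)$, where $y$ is a point of a $d$-step nilsystem and $V$ is a neighborhood of $y$. These sets form a filter $\F_{d,0}$. We call $A$ an \emph{almost Nil$_d$ Bohr$_0$-set} if $B\setminus A$ has zero upper Banach density for some $B\in\F_{d,0}$.

In a minimal t.d.s.\ the regionally proximal relation of order $d$, written $\RP^{[d]}$, is a closed invariant equivalence relation, and $X/\RP^{[d]}$ is the largest factor which is an inverse limit of $d$-step nilsystems \cite{HKM,SY}. A point $x$ is \emph{$d$-step almost automorphic} ($d$-step AA) if its class $\RP^{[d]}[x]$ is $\{x\}$. For $d=1$ one obtains the classical almost automorphic (AA) points.

\subsubsection{Sums with gaps and recurrence sets}

Put $[r]=\{1,\dots,r\}$. For a finite or infinite sequence $\bn=(n_i)$ and a finite set $\alpha$ of indices, write $n_\alpha=\sum_{i\in\alpha}n_i$. Let $\cS_d$ be the collection of finite nonempty subsets of $\N$ whose consecutive elements differ by at most $d$, and set
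\[
FS(\bn)=\{n_\alpha:\alpha\ne\emptyset\},\qquad SG_d(\bn)=\{n_\alpha:\alpha\in\cS_d\}.
\]
A set $F\subset\Z$ belongs to
\begin{itemize}
\item $\F_{SG_d}$ if it contains $SG_d(\bn)$ for an infinite sequence $\bn$ of integers;
\item $\F_{fSG_d}$ if for every $r$ it contains $SG_d(\bn)$ for some $\bn\in\Z^r$;
\item $\F_{IP_r}$ if it contains $FS(\bn)$ for some $\bn\in\Z^r$;
\item $\F_{Poi_d}$ if for every set $A$ of positive measure in a measure preserving system there is $n\in F$ with $\mu(A\cap T^{-n}A\cap\dots\cap T^{-dn}A)>0$;
\item $\F_{P_d}$ if for every such $A$ there is $\bn\in\Z^d$ with $FS(\bn)\subset F$ and $\mu(\bigcap_{\alpha\subset[d]}T^{-n_\alpha}A)>0$.
\end{itemize}
The families $\F_{Bir_d}$ and $\F_{B_d}$ are defined like $\F_{Poi_d}$ and $\F_{P_d}$, using nonempty open sets in minimal t.d.s.\ and nonempty intersections. The members of $\F_{P_d}$ and $\F_{B_d}$ are the (cubic) \emph{Poincar\'e and Birkhoff recurrence sets of order $d$}. Since $SG_d(\bn)=FS(\bn)$ for $\bn\in\Z^{d+1}$, we have
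\[
\F_{SG_d}\subset\F_{fSG_d}\subset\F_{IP_{d+1}}.
\]
We shall often refer to the following list of seven families:
\begin{equation}\label{list}
\F^*_{d,0},\quad \F_{Poi_d},\quad \F_{Bir_d},\quad \F_{fSG_d},\quad \F_{P_d},\quad \F_{B_d},\quad \F_{IP_{d+1}}.
\end{equation}

\begin{thm}[{\cite[Theorems 5.12, 6.5 and 6.8]{HSY}}]\label{HSYmain}
Let $(X,T)$ be a minimal t.d.s., $x,y\in X$ and $d\in\N$.
\begin{enumerate}
\item Let $\F$ be $\F_{SG_d}$ or one of the families \eqref{list}. Then $(x,y)\in\RP^{[d]}$ if and only if $N(x,U)\in\F$ for all neighborhoods $U$ of $y$.
\item Let $\F$ be $\F_{d,0}$, $\F^*_{Poi_d}$ or $\F^*_{Bir_d}$. Then $x$ is $d$-step AA if and only if it is $\F$-recurrent.
\end{enumerate}
\end{thm}

\subsubsection{The question of Host and Kra}

Bergelson, Furstenberg and Weiss \cite{BFW} proved that each member of $\F^*_{fSG_1}$ is piecewise Bohr$_0$: it contains the part of a Bohr$_0$-set lying in some union of arbitrarily long intervals. Host and Kra \cite{HK11} proved that each member of $\F^*_{SG_d}$ is piecewise Nil$_d$ Bohr$_0$, and that the intervals may be taken inside any prescribed sequence of intervals whose lengths tend to infinity. The case $d=1$ was recently extended to commutative semigroups in \cite{BDGL}.

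Host and Kra asked whether $\F_{d,0}\subset\F^*_{SG_d}$. Konieczny \cite{Ko} obtained $\F_{d,0}\subset\F^*_{SG_{4d}}$. Bergelson and Leibman \cite{BL18} showed that each Nil$_d$ Bohr$_0$-set lies in $\F^*_{IP_r}$ for some $r$ depending on the set. The question was answered affirmatively by Cao and Zhao \cite{CZ}. Together with Theorem \ref{HSYmain}, their result proves \cite[Conjecture 1.13]{HSY}: a point is $d$-step AA if and only if it is $\F^*_{SG_d}$-recurrent.

A piecewise statement controls a set only on a union of intervals, which may be very sparse. For difference sets of sets of positive density, F\o lner's theorem \cite{Fo} gives much more, namely a Bohr$_0$-set up to an error of zero density. We shall obtain a conclusion of this kind for sums with gaps.

\subsubsection{The cubic conjecture}

Huang, Shao and Ye also conjectured that the $d$-step AA points are exactly the $\F^*_{P_d}$-recurrent points, and exactly the $\F^*_{B_d}$-recurrent points (\cite[Conjecture 1.15]{HSY}, \cite[Question 2]{HSY16}). They proposed two routes: proving that $\F_{P_d}$ and $\F_{B_d}$ have the Ramsey property, or proving that $\F_{B_d}\subset\F^*_{d,0}$. They also asked how these families are related to $\F_{Poi_d}$ and $\F_{Bir_d}$.

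\subsection{Main results}

\subsubsection{Nil$_d$ Bohr$_0$-sets and finite $SG_d$-sets}

Observe that $A\in\F^*_{fSG_d}$ if and only if there is $r$ such that $A$ meets $SG_d(\bn)$ for every $\bn\in\Z^r$.

\begin{thm}\label{thmA}
Let $d\in\N$.
\begin{enumerate}
\item Every Nil$_d$ Bohr$_0$-set belongs to $\F^*_{fSG_d}$.
\item Every member of $\F^*_{fSG_d}$ is an almost Nil$_d$ Bohr$_0$-set.
\end{enumerate}
\end{thm}

\begin{cor}\label{corA}
A set $A\subset\Z$ is an almost Nil$_d$ Bohr$_0$-set if and only if $A\cup M\in\F^*_{fSG_d}$ for some $M$ of zero upper Banach density. Every member of $\F^*_{IP_{d+1}}$, $\F^*_{P_d}$ or $\F^*_{B_d}$ is an almost Nil$_d$ Bohr$_0$-set.
\end{cor}

Part (1) is a finitary strengthening of the theorem of Cao and Zhao; the family $\F^*_{fSG_d}$ is strictly smaller than $\F^*_{SG_d}$. Its proof follows their scheme. Part (2) is the main result of the paper. For $d=1$ it has the hypothesis of the theorem of \cite{BFW} and a stronger conclusion, and for $IP_r^*$-sets it gives a converse to the theorem of \cite{BL18}.

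Part (2) is sharp in two respects. The word ``almost'' cannot be deleted (Proposition \ref{ex1}). The statement is false under the weaker hypothesis $A\in\F^*_{SG_d}$ of Host and Kra, even if nilsystems of any step are allowed in the conclusion (Proposition \ref{ex2}).

\subsubsection{Recurrence sets without minimality}

An ultrafilter $p$ on $\Z$ is \emph{essential} if all its members have positive upper Banach density. In a minimal system any $y$ can be written as $p\text{-}\!\lim T^nx$ with $p$ essential, and then all the sets $N(x,U)$ in Theorem \ref{HSYmain}(1) belong to $p$. The next theorem compares the seven families on \emph{all} members of $p$, so that no minimal system is involved.

\begin{thm}\label{thmB}
Let $p$ be an essential ultrafilter on $\Z$ and $d\in\N$. If $p$ is contained in one of the families \eqref{list}, then it is contained in all of them.
\end{thm}

The theorem fails for general ultrafilters, and $\F_{SG_d}$ cannot be added to the list; see Appendix \ref{app}. It is deduced from a transference principle (Theorem \ref{transfer}), which says that whether the members of an essential ultrafilter contain a given finite pattern of sums can be decided in nilsystems.

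\subsubsection{Cubic recurrence sets and almost automorphy}

It turns out that the cubic dual families do not see the order $d$ at all.

\begin{thm}\label{thmC}
Let $(X,T)$ be a minimal t.d.s., $x\in X$ and $d\in\N$. The following statements are equivalent:
\begin{enumerate}
\item $x$ is $\F^*_{P_d}$-recurrent.
\item $x$ is $\F^*_{B_d}$-recurrent.
\item $x$ is almost automorphic, that is, $1$-step AA.
\end{enumerate}
\end{thm}

Hence the cubic conjecture is false for every $d\ge2$, and both proposed routes are closed (Corollary \ref{corC}). The conjecture becomes true when the dual families are replaced by the filters they generate.

\begin{thm}\label{thmD}
Let $(X,T)$ be a minimal t.d.s., $x\in X$ and $d\in\N$, and let $\F$ be any of the families \eqref{list}. The following statements are equivalent:
\begin{enumerate}
\item $x$ is $d$-step AA.
\item $x$ is $\F^*_{fSG_d}$-recurrent.
\item For each neighborhood $V$ of $x$, the set $N(x,V)$ contains a finite intersection of members of $\F^*$.
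\end{enumerate}
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec2} fixes notation and lists the results we quote. Theorem \ref{thmA}(1) is proved in Section \ref{sec3}. Section \ref{sec4} contains a lower bound for cubic correlations in nilsystems. It is used in Section \ref{sec5} to prove the transference principle, Theorem \ref{thmB} and Theorem \ref{thmA}(2). Section \ref{sec6} deals with almost automorphy and ends with some questions. The two examples are in the Appendix.

\section{Preliminaries}\label{sec2}

\subsection{Null sets and ultrafilters}

A bounded function $a$ on $\Z^k$ is \emph{null} if the averages of $|a|$ over boxes tend to $0$ as all side lengths tend to infinity. Equivalently, every translation invariant mean vanishes on $|a|$. A set is null if its indicator function is, that is, if its upper Banach density is zero. If $a$ is null, so is $\{|a|\ge\ep\}$ for each $\ep>0$. Syndetic sets are not null. The preimage of a null set under a surjective homomorphism $\Z^m\to\Z^k$ is null, because such a map carries invariant means to invariant means.

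A filter without null members is contained in an essential ultrafilter, as one sees by adjoining the complements of the null sets. For an ultrafilter $p$ and a family $\F$, the inclusions $p\subset\F$ and $\F^*\subset p$ are equivalent. A proper family $\F$ has the \emph{Ramsey property} if $F_1\cup F_2\in\F$ implies $F_1\in\F$ or $F_2\in\F$. This holds exactly when $\F^*$ is a filter.

For a t.d.s.\ $(X,T)$ we write $px=p\text{-}\!\lim_nT^nx$. This operation commutes with factor maps and acts coordinatewise on products. If the system is distal, then $x\mapsto px$ is a bijection. Every orbit closure of a distal $\Z^m$-action is minimal, so a nonempty set of visits of a point to an open set is syndetic. See \cite{Au} for these facts.

\subsection{Dynamical parallelepipeds}

Points of $Y^{[k]}=Y^{2^k}$ are written $z=(z_\beta)_{\beta\subset[k]}$, and $y^{[k]}=(y,\dots,y)$. Given a t.d.s.\ $(Y,S)$ and $\bn\in\Z^k$, put
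\[
S^{\bn}z=(S^{n_\beta}z_\beta)_\beta,\qquad Rz=(Sz_\beta)_\beta .
\]
These maps define an action of $\Z^{k+1}$. If $Y$ is minimal, the orbit closure of $y^{[k]}$ under this action does not depend on $y$. It is denoted by $\Q^{[k]}(Y)$.

\subsection{Nilsystems}

A \emph{$d$-step nilsystem} is a translation on $G/\Gamma$, where $G$ is a $d$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. Finite products of nilsystems are nilsystems. We use the following facts.

\begin{itemize}
\item[(N1)] \cite{L05a,L05b} An action of $\Z^m$ by translations on $G/\Gamma$ is distal. Each orbit closure is a nilmanifold of the form $Lz$, where $L$ is a closed subgroup of $G$ containing the translations. The action on it is minimal and uniquely ergodic, and its invariant measure is $L$-invariant. In particular, an ergodic measure of a nilsystem is the invariant measure of a minimal subsystem.
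\item[(N2)] \cite[Theorem 1.2]{HKM} In a minimal $d$-step nilsystem $Y$, the relation $\RP^{[d]}$ is the diagonal, and two points of $\Q^{[d+1]}(Y)$ which agree in all coordinates but one are equal.
\item[(N3)] \cite[Theorem 4.1]{BHK} A minimal nilsystem can be written as $G/\Gamma$ with $G$ generated by its identity component and the translation. Then $G_2=[G,G]$ is connected, and the maximal equicontinuous factor is $G/G_2\Gamma$.
\end{itemize}

\subsection{Host--Kra factors}

For an ergodic system $(X,\mu,T)$, let $\cZ_1\subset\cZ_2\subset\cdots$ be the factors of \cite{HK05}. The structure theorem \cite[Theorem 10.1]{HK05} says that $\cZ_s$ is an inverse limit of $s$-step nilsystems. Every $s$-step nilsystem factor of $X$ is $\cZ_s$-measurable; see \cite{HK18}. The next lemma is well known.

\begin{lem}\label{char}
Let $f_\beta$, $\beta\subset[k]$, be bounded real functions on an ergodic system, and let $s\ge k$. If each $f_\beta$ is replaced by $\E(f_\beta|\cZ_s)$, the function
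\[
I(\bn)=\int\prod_{\beta\subset[k]}f_\beta\circ T^{n_\beta}\,d\mu,\qquad \bn\in\Z^k,
\]
changes by a null function.
\end{lem}

\begin{proof}
By multilinearity it is enough to show that $I$ is null when $\E(f_\gamma|\cZ_k)=0$ for some $\gamma$. Let $F_{\bn}$ be the integrand. By ergodicity, $I(\bn)^2$ is the Ces\`aro limit in $m$ of $\int F_{\bn}\cdot F_{\bn}\circ T^m\,d\mu$. By \cite[Theorem 13.1 and Lemma 3.9]{HK05}, the averages of the last integral over boxes of $(\bn,m)\in\Z^{k+1}$ converge to a number bounded by $\prod_\beta|\!|\!|f_\beta|\!|\!|_{k+1}^2$. This product of seminorms is $0$ by \cite[Lemma 4.3]{HK05}.
\end{proof}

\subsection{Further results of Huang, Shao and Ye}

\begin{prop}[{\cite[Theorem 3.11, Proposition 5.10, Theorem 3.9, Remark 3.6]{HSY}}]\label{HSYaux}
Let $d\in\N$.
\begin{enumerate}
\item $\F_{Poi_d}\subset\F_{Bir_d}\subset\F^*_{d,0}$ and $\F_{fSG_d}\subset\F_{P_d}\subset\F_{B_d}$.
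\item If $A$ has positive measure in an ergodic system, then the set of $n$ with $\mu(A\cap T^{-n}A\cap\dots\cap T^{-dn}A)>0$ is an almost Nil$_d$ Bohr$_0$-set.
\item If $(x,y)\in\RP^{[d]}$ in a minimal t.d.s., then $N(x,U)\cap B$ is syndetic for all neighborhoods $U$ of $y$ and all $B\in\F_{d,0}$.
\end{enumerate}
\end{prop}

\section{Nil$_d$ Bohr$_0$-sets and finite $SG_d$-sets}\label{sec3}

We prove Theorem \ref{thmA}(1) in a uniform version, which uses only the uniqueness property in (N2).

\begin{thm}\label{uniform}
Let $(X,\rho)$ be a compact metric space. Let $Q\subset X^{[d+1]}$ be a closed set in which two points that agree in all coordinates but one are equal. For each $\ep>0$ there is $r\in\N$ with the following property. If $\Lambda$ is an abelian group and $\phi:\Lambda\to X$ satisfies
\begin{equation}\label{cubemap}
(\phi(\lambda+\lambda_\beta))_{\beta\subset[d+1]}\in Q\quad\text{for all }\lambda,\lambda_1,\dots,\lambda_{d+1}\in\Lambda,
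\end{equation}
then for all $a_1,\dots,a_r\in\Lambda$ there is $\alpha\in\cS_d$, $\alpha\subset[r]$, with $\rho(\phi(a_\alpha),\phi(0))<\ep$.
\end{thm}

The encoding of $\cS_d$ by walks in a punctured cube, and the compact group of loops, appear in the proof of Cao and Zhao \cite{CZ}, who work with one distal $\Z$-action whose Ellis group is filtered. To obtain uniformity we run the argument on the compact space of all maps satisfying \eqref{cubemap}, and we read off the filtration from $Q$. Compactness of spaces of polynomial maps was used in this context by Konieczny \cite{Ko}.

\begin{proof}
Let $\Lambda_0$ be the free abelian group with basis $e_1,e_2,\dots$. Let $\Omega\subset X^{\Lambda_0}$ be the compact set of maps satisfying \eqref{cubemap}; we may assume that it is nonempty. The group $\Lambda_0$ acts on $\Omega$ by the shifts $\sigma^\lambda\phi=\phi(\,\cdot+\lambda)$. Let $E$ be the closure of $\{\sigma^\lambda\}$ in $\Omega^\Omega$. In the semigroup $E$, right multiplications are continuous, and so are left multiplications by the $\sigma^\lambda$. We will show that
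\begin{equation}\label{goal}
1\in K:=\overline{\{\sigma^{e_\alpha}:\alpha\in\cS_d\}}.
\end{equation}
Given \eqref{goal}, the open sets $\{\phi:\rho(\phi(e_\alpha),\phi(0))<\ep\}$, $\alpha\in\cS_d$, cover $\Omega$. Choose $r$ so that those with $\alpha\subset[r]$ already do. For general $\Lambda$, compose $\phi$ with a homomorphism $\Lambda_0\to\Lambda$ sending $e_i$ to $a_i$ for $i\le r$.

\medskip
\noindent\textbf{Step 1. A filtration of $E$.}
Let $E^{[k]}$ be the closure in $E^{2^k}$ of the set of tuples $(\sigma^{\lambda+\lambda_\beta})_{\beta\subset[k]}$. It is a closed semigroup. For $g\in E$ it contains the constant tuple $(g,\dots,g)$, and also the tuple $g^{(i)}$ which equals $g$ at the sets $\beta\ni i$ and $1$ elsewhere. If $(g_\beta)\in E^{[d+1]}$, then $((g_\beta\phi)(\lambda))_\beta\in Q$ for all $\phi\in\Omega$ and $\lambda\in\Lambda_0$. Hence two elements of $E^{[d+1]}$ which agree in all coordinates but one are equal.

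If $u\in E$ is idempotent, then $u^{(1)}\cdots u^{(d+1)}=(1,u,\dots,u)$. Comparing with $(u,\dots,u)$ gives $u=1$. It follows that every nonempty closed subsemigroup $H$ of a finite power of $E$ is a group. Indeed, for $h\in H$ the closed semigroup $Hh$ contains an idempotent, which must be the identity, so $h$ has a left inverse in $H$. In particular $E$ and $E^{[k]}$ are groups.

Let $E_k$ be the set of $c\in E$ such that the tuple equal to $c$ at $\beta=[k]$ and to $1$ elsewhere lies in $E^{[k]}$. Then $E_{d+1}=\{1\}$. The map $(g_\beta)_{\beta\subset[k]}\mapsto(g_{\beta\cap[k]})_{\beta\subset[k+1]}$ sends $E^{[k]}$ into $E^{[k+1]}$. Taking a commutator with $g^{(k+1)}$, we obtain
\begin{equation}\label{comm}
gcg^{-1}c^{-1}\in E_{k+1}\qquad(g\in E,\ c\in E_k).
\end{equation}

Fix a nonprincipal ultrafilter on $\N$; limits in $t$ are taken along it. For $j\in[d]$ put
\[
s_j(t)=\sum_{0\le m<t}e_{md+j},\qquad z_j=\lim_t\sigma^{-s_j(t)},\qquad z_j'=\lim_t\sigma^{s_j(t)},
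\]
and let $c=z_1'z_1$. Taking $\lambda=0$, $\lambda_1=s_1(t)$ and $\lambda_2=-s_1(t)$ shows that $(1,z_1',z_1,1)\in E^{[2]}$. Also $(z_1')^{(1)}z_1^{(2)}=(1,z_1',z_1,c)\in E^{[2]}$. Therefore $c\in E_2$.

\medskip
\noindent\textbf{Step 2. Walks.}
A \emph{walk} is a sequence $J_0,\dots,J_m$ of subsets of $[d]$ in which each step adds or removes one element. Its \emph{label} is the product, from left to right, of $z_j$ for each addition of $j$ and $z_j'$ for each removal of $j$. Given times $t_1<\dots<t_m$, its \emph{value} is the sum of $-s_j(t_l)$ over the steps $l$ which add an element $j$ and of $s_j(t_l)$ over the steps $l$ which remove an element $j$. By the continuity properties of $E$, the label equals $\lim_{t_1}\cdots\lim_{t_m}\sigma^{\rm value}$.

Suppose that $m\ge2$, $J_0=J_m=\emptyset$, and the other $J_l$ are nonempty. Then the value is $e_\alpha$, where
\[
\alpha=\{td+j:\ 0<l<m,\ t_l\le t<t_{l+1},\ j\in J_l\}.
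\]
Consecutive nonempty states have a common element. So for $t_1\le t<t_m-1$ there is $j\in[d]$ such that $td+j$ and $(t+1)d+j$ both lie in $\alpha$. This implies $\alpha\in\cS_d$.

Call a walk from $\{1\}$ to $\{1\}$ which avoids $\emptyset$ a \emph{loop}; the walk without steps is allowed. Let $W_N$ be the set of values of loops with all times larger than $N$, and put
\[
H=\bigcap_N\overline{\{\sigma^\lambda:\lambda\in W_N\}}.
\]
Then $H$ contains the label of every loop. If $\lambda\in W_N$, concatenation gives $\lambda+W_{N'}\subset W_N$ for all large $N'$. Hence $\sigma^\lambda H$ lies in the closure of $\{\sigma^{\lambda'}:\lambda'\in W_N\}$. By continuity of right multiplications, $HH\subset H$. Thus $H$ is a group by Step 1.

If $\lambda\in W_t$ and $t'$ is large, then $-s_1(t)+\lambda+s_1(t')$ is of the form $e_\alpha$ with $\alpha\in\cS_d$. Passing to the limit first in $t'$, then in $\lambda$, and then in $t$, we get
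\begin{equation}\label{HinK}
z_1Hz_1'\subset K.
\end{equation}

\medskip
\noindent\textbf{Step 3. The element $c$ lies in $H$.}
For $J=\{j_1<\dots<j_m\}\subset\{2,\dots,d\}$ put
\[
w_J=z_{j_1}\cdots z_{j_m},\qquad w_J'=z'_{j_m}\cdots z'_{j_1},\qquad c_J=w_Jcw_J^{-1}.
\]
Let $J\ne\emptyset$. Starting from $\{1\}$, add the elements of $J$ and then remove them. This is a loop with label $w_Jw_J'$. If in the middle we also remove $1$ and add it again, we still avoid $\emptyset$, and the label is $w_Jcw_J'$. Hence
\[
c_J=(w_Jcw_J')(w_Jw_J')^{-1}\in H.
\]

Define $b_{d+1}=c$ and $b_j=z_jb_{j+1}z_j^{-1}b_{j+1}^{-1}$ for $j=d,\dots,2$. By induction, $b_j$ is a product in some order of elements $c_J^{\pm1}$, with each $J\subset\{j,\dots,d\}$ occurring exactly once. By \eqref{comm}, $b_2\in E_{d+1}=\{1\}$. In the relation $b_2=1$, all factors other than $c_\emptyset^{\pm1}=c^{\pm1}$ lie in $H$. So $c\in H$.

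Finally, \eqref{HinK} gives $1=z_1c^{-1}z_1'\in K$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Let $y$ be a point of a $d$-step nilsystem $(Y,S)$. By (N1) we may assume that $Y$ is minimal. By (N2), Theorem \ref{uniform} applies to $Q=\Q^{[d+1]}(Y)$ and $\phi(n)=S^ny$.
\end{proof}

\section{Cubic correlations in nilsystems}\label{sec4}

Part (1) of the next proposition is a form of the decomposition of correlation sequences into nilsequences and null sequences \cite{BHK,L15}, and is close to the continuous ergodic decomposition of cubic measures in \cite{KMRR}. What matters for us is part (2). It holds at every point, and the bound does not depend on the nilsystem.

\begin{prop}\label{corr}
Let $(Y,S)$ be a minimal nilsystem and $k\in\N$. Let $g_\beta:Y\to[0,1]$, $\beta\subset[k]$, be continuous. For $z\in\Q^{[k]}(Y)$ put
\[
F(z)=\prod_{\beta\subset[k]}g_\beta(z_\beta),\qquad \overline F(z)=\lim_{M\to\infty}\frac1M\sum_{m=0}^{M-1}F(R^mz).
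\]
There is a continuous $R$-invariant function $\widetilde F$ on $\Q^{[k]}(Y)$ such that, for every $z\in\Q^{[k]}(Y)$,
\begin{enumerate}
\item the function $\bn\mapsto\overline F(S^{\bn}z)-\widetilde F(S^{\bn}z)$ is null on $\Z^k$;
\item $\widetilde F(z)\ge\overline F(z)^{2^k}$.
\end{enumerate}
\end{prop}

\begin{proof}
The limit $\overline F$ exists everywhere by (N1). Let $\nu_k$ be the unique invariant measure of the $\Z^{k+1}$-action on $\Q^{[k]}=\Q^{[k]}(Y)$. Let $\mathcal I$ be the $\sigma$-algebra of $R$-invariant sets.

\medskip
\noindent\textbf{Step 1. The function $\widetilde F$.}
Consider the relatively independent square of $\nu_k$ over $\mathcal I$. It is the Ces\`aro limit of the images of $\nu_k$ under the maps $z\mapsto(z,R^mz)$. So it is carried by $\Q^{[k+1]}\subset\Q^{[k]}\times\Q^{[k]}$ and is invariant under the $\Z^{k+2}$-action. Hence it equals $\nu_{k+1}$. Consequently, for $(z,z')$ distributed according to $\nu_{k+1}$, the conditional expectation of $F(z')$ given $z$ is $\E(F|\mathcal I)(z)$.

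By (N1), a nilpotent Lie group $L$ acts transitively on $\Q^{[k+1]}$ and preserves $\nu_{k+1}$. Through the first projection it also acts transitively on $\Q^{[k]}$. Fix $z_0\in\Q^{[k]}$. Its stabilizer in $L$ is amenable, so it preserves a probability measure $\theta$ on the fibre over $z_0$. The measures $\theta_{lz_0}=l\theta$, $l\in L$, are well defined and depend continuously on the point $lz_0$. Their integral against $\nu_k$ is $L$-invariant, so it equals $\nu_{k+1}$. Thus $\widetilde F(z)=\int F(z')\,d\theta_z$ is a continuous version of $\E(F|\mathcal I)$. It is $R$-invariant because $\nu_k$ has full support.

\medskip
\noindent\textbf{Step 2. Proof of (1).}
Let $F_M=\frac1M\sum_{m<M}F\circ R^m$. At every point,
\[
|\overline F-\widetilde F|\le\lim_{M'\to\infty}\frac1{M'}\sum_{m<M'}|F_M-\widetilde F|\circ R^m .
\]
By unique ergodicity, the averages of the continuous function $|F_M-\widetilde F|$ over boxes in $\Z^{k+1}$ converge uniformly to its integral. So the upper limit of the box averages of $|\overline F-\widetilde F|(S^{\bn}z)$ is at most $\|F_M-\widetilde F\|_{L^1(\nu_k)}$. This tends to $0$ with $M$ by the mean ergodic theorem.

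\medskip
\noindent\textbf{Step 3. Proof of (2).}
Let $\lambda$ be the invariant measure on the $R$-orbit closure of $z$, so that $\overline F(z)=\int F\,d\lambda$. Since $F(R^mw)\le g_\beta(S^mw_\beta)$ for all $\beta$, $m$ and $w$,
\begin{equation}\label{lower}
\overline F(S^{\bn}z)=\int\prod_\beta g_\beta(S^{n_\beta}w_\beta)\,d\lambda(w)\ge\int\prod_\beta F(R^{n_\beta}w)\,d\lambda(w).
\end{equation}

Fix $\ep>0$ and $N\ge2$. Call $(j,j')\in[N]^k\times[N]^k$ \emph{proper} if $j_i\ne j_i'$ for all $i$. For $t=(t_{i,l})\in\Z^{k\times N}$ put
\[
\bn(t;j,j')=(t_{i,j_i}-t_{i,j_i'})_{i\in[k]}.
\]
Consider the set of $t$ such that $|\widetilde F(S^{\bn(t;j,j')}z)-\widetilde F(z)|<\ep$ for all proper pairs. It contains $0$, and it is a set of visits to an open set for a distal action of $\Z^{k\times N}$ on a finite power of $\Q^{[k]}$. So it is syndetic.

For each proper pair the homomorphism $t\mapsto\bn(t;j,j')$ is onto $\Z^k$. By (1), the set of $t$ such that $|\overline F-\widetilde F|(S^{\bn(t;j,j')}z)\ge\ep$ for some proper pair is null. We can therefore fix $t$ with
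\[
\overline F(S^{\bn(t;j,j')}z)\le\widetilde F(z)+2\ep\quad\text{for all proper }(j,j').
\]

Now average \eqref{lower}, with $\bn=\bn(t;j,j')$, over all pairs $(j,j')$. The proportion of pairs which are not proper is at most $k/N$. Put $u_w(j)=F(R^{t_{1,j_1}+\dots+t_{k,j_k}}w)$. Let $j^\beta\in[N]^k$ agree with $j$ on $\beta$ and with $j'$ off $\beta$. Using the $R$-invariance of $\lambda$, then the Cauchy--Schwarz inequality $k$ times, and then Jensen's inequality, we get
\[
\widetilde F(z)+2\ep+\frac kN\ \ge\ \int\E_{j,j'}\prod_\beta u_w(j^\beta)\,d\lambda(w)\ \ge\ \int\bigl(\E_ju_w(j)\bigr)^{2^k}d\lambda(w)\ \ge\ \overline F(z)^{2^k},
\]
where $\E_{j,j'}$ and $\E_j$ denote averages. Let $\ep\to0$ and $N\to\infty$.
\end{proof}

\section{Essential ultrafilters and recurrence sets}\label{sec5}

\subsection{A transference principle}

A \emph{nil-neighborhood} of an ultrafilter $p$ is a set containing some $N(y,U)$, where $y$ is a point of a nilsystem of any step and $U$ is a neighborhood of $py$. The nil-neighborhoods of $p$ form a filter contained in $p$. Write $p\sim p'$ if $py=p'y$ for all points $y$ of all nilsystems. This holds as soon as $p'$ contains every nil-neighborhood of $p$.

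\begin{thm}\label{transfer}
Let $p$ be an essential ultrafilter on $\Z$. Let $\cA$ be a collection of nonempty subsets of $[r]$ which includes all singletons. Assume that each nil-neighborhood of $p$ contains $\{n_\alpha:\alpha\in\cA\}$ for some $\bn\in\Z^r$. Then for every $C\in p$ the set
\[
\{\bn\in\Z^r:n_\alpha\in C\text{ for all }\alpha\in\cA\}
\]
has positive upper Banach density in $\Z^r$.
\end{thm}

The difficulty is that the relative density of $C$ in a nil-neighborhood may tend to $0$ as the neighborhood shrinks. For this reason we choose a new invariant measure for each variable. The last variable is treated first, and it determines the neighborhoods in which the earlier ones are sought.

\begin{proof}
As $N$ ranges over the nil-neighborhoods of $p$, the sets $\{\bn\in\Z^r:n_\alpha\in N\text{ for all }\alpha\in\cA\}$ form a filter base. Let $q$ be an ultrafilter on $\Z^r$ containing them. For $\alpha\subset[r]$ let $q_\alpha$ be the image of $q$ under $\bn\mapsto n_\alpha$. Then
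\begin{equation}\label{qp}
q_\alpha\sim p\qquad(\alpha\in\cA).
\end{equation}
Fix $C\in p$. We prove the following statement by induction on $k\in[r]$. Its case $k=r$, with all $N_\alpha=\Z$, is the theorem.

\medskip
\noindent\textbf{Claim.} \emph{For each nonempty $\alpha\subset[k]$, let $N_\alpha$ be a nil-neighborhood of $q_\alpha$. Then the set of $\bn\in\Z^k$ such that $n_\alpha\in N_\alpha$ for all these $\alpha$, and $n_\alpha\in C$ for those which lie in $\cA$, is not null.}

\medskip
For $k=1$ this set is $C\cap N_{\{1\}}$. It belongs to $p$ by \eqref{qp}, so it is not null. Assume the Claim for some $k<r$, and let $N_\alpha$ be given for the nonempty $\alpha\subset[k+1]$. For $\beta\subset[k]$ write $\beta^+=\beta\cup\{k+1\}$, and put
\[
\cB=\{\beta\subset[k]:\beta^+\in\cA\}.
\]
Note that $\emptyset\in\cB$. The transformations of all nilsystems below are denoted by $S$.

\medskip
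\noindent\textbf{Step 1. An ergodic system.}
By taking a product, we find a nilsystem $Y_0$, a point $y_0\in Y_0$ and continuous functions $h_\beta:Y_0\to[0,1]$, $\beta\subset[k]$, such that
\[
h_\beta(q_{\beta^+}y_0)=1,\qquad \{m:h_\beta(S^my_0)>0\}\subset N_{\beta^+}.
\]
Let $S$ act diagonally on $Y_0^{[k]}$. By distality there is $y_1\in Y_0^{[k]}$ with
\begin{equation}\label{y1}
py_1=(q_{\beta^+}y_0)_{\beta\subset[k]}.
\end{equation}
Since $q_{\emptyset^+}y_0=py_0$ and $p$ is injective on $Y_0$, we have $(y_1)_\emptyset=y_0$. Let $Y_1$ be the orbit closure of $y_1$, which is a minimal nilsystem. Define $H(w)=\prod_\beta h_\beta(w_\beta)$ for $w\in Y_1$. Then $H(py_1)=1$. So the set $\{m\in C:H(S^my_1)>1/2\}$ belongs to $p$ and is not null.

Let $(X,T)$ be the orbit closure of $x_0=(1_C,y_1)$ in the product of the shift $\{0,1\}^\Z$ with $Y_1$. Let $\chi(\omega,w)=\omega(0)$, so that $\chi(T^mx_0)=1_C(m)$. We regard functions on $Y_1$ as functions on $X$. By the previous paragraph, $\chi H$ has positive integral for some invariant measure on $X$. Hence there is an ergodic measure $\mu$ with
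\[
\delta:=\int\chi H\,d\mu>0 .
\]
By \cite[Proposition 3.9]{F}, the point $x_0$ is generic for $\mu$ along a sequence of intervals $\Phi_j$ whose lengths tend to infinity. Put
\[
f_\beta(\omega,w)=\begin{cases}h_\beta(w_\emptyset)\,\chi(\omega,w),&\beta\in\cB,\\ h_\beta(w_\emptyset),&\beta\notin\cB,\end{cases}
\qquad I(\bn)=\int\prod_{\beta\subset[k]}f_\beta\circ T^{n_\beta}\,d\mu .
\]
For $\bn\in\Z^k$, let $D(\bn)$ be the set of $m\in\Z$ such that $m+n_\beta\in N_{\beta^+}$ for all $\beta\subset[k]$ and $m+n_\beta\in C$ for all $\beta\in\cB$. The product $\prod_\beta f_\beta(T^{m+n_\beta}x_0)$ is at most $1$, and it vanishes unless $m\in D(\bn)$. Therefore
\begin{equation}\label{dens}
\liminf_{j\to\infty}\frac{|D(\bn)\cap\Phi_j|}{|\Phi_j|}\ge I(\bn).
\end{equation}
Fix $\eta\in(0,\delta)$ so small that
\[
\kappa:=(\delta-\eta)^{4^k}-(2^k+3)\eta>0 .
\]

\medskip
\noindent\textbf{Step 2. Passing to a nilsystem.}
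Let $s\ge k$ be at least the step of $Y_0$, and let $\psi=\E(\chi|\cZ_s)$. Functions on $Y_1$ are $\cZ_s$-measurable. So $\int\psi H\,d\mu=\delta$, and $\E(f_\beta|\cZ_s)$ is obtained from $f_\beta$ by replacing $\chi$ with $\psi$.

By the structure theorem there are a measure theoretic factor map $\pi$ from $X$ to a nilsystem $Y_2$ and a continuous function $g:Y_2\to[0,1]$ with $\|g\circ\pi-\psi\|_{L^1(\mu)}<\eta$. The image $\nu$ of $\mu$ under $(\omega,w)\mapsto(w,\pi(\omega,w))$ is an ergodic measure on $Y_1\times Y_2$. By (N1) it is the invariant measure of a minimal nilsystem $Y\subset Y_1\times Y_2$. As $Y_1$ is minimal, $Y$ contains a point $y=(y_1,y_2)$. For $(w,v)\in Y$ put
\[
g_\beta(w,v)=\begin{cases}h_\beta(w_\emptyset)\,g(v),&\beta\in\cB,\\ h_\beta(w_\emptyset),&\beta\notin\cB.\end{cases}
\]
Let $F,\overline F,\widetilde F$ be the functions of Proposition \ref{corr} for these $g_\beta$. By unique ergodicity,
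\[
\overline F(S^{\bn}y^{[k]})=\int\prod_\beta g_\beta\circ S^{n_\beta}\,d\nu .
\]
We now apply Lemma \ref{char}, the choice of $g$, and Proposition \ref{corr}(1). These produce errors of at most $\eta$, $2^k\eta$ and $\eta$ respectively, outside a null set. So there is a null set $M\subset\Z^k$ such that
\begin{equation}\label{approx}
I(\bn)\ge\widetilde F(S^{\bn}y^{[k]})-(2^k+2)\eta\qquad(\bn\notin M).
\end{equation}

\medskip
\noindent\textbf{Step 3. A lower bound.}
Consider the two points
\[
z=(q_\beta y)_{\beta\subset[k]},\qquad z^+=(q_{\beta^+}y)_{\beta\subset[k]}.
\]
They are the limits along $q$ of $S^{(n_1,\dots,n_k)}y^{[k]}$ and of $R^{n_{k+1}}S^{(n_1,\dots,n_k)}y^{[k]}$. So both lie in $\Q^{[k]}(Y)$. Since $\widetilde F$ is continuous and $R$-invariant, $\widetilde F(z)=\widetilde F(z^+)$.

By \eqref{qp}, $q_{\beta^+}y_2=py_2$ for $\beta\in\cB$. Using also \eqref{y1} and $(y_1)_\emptyset=y_0$, we find
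\[
F(R^mz^+)=\prod_{\beta\subset[k]}h_\beta(S^mq_{\beta^+}y_0)\cdot g(S^mpy_2)^{|\cB|}=H(S^mpy_1)\,g(S^mpy_2)^{|\cB|}.
\]
The point $py=(py_1,py_2)$ lies in the uniquely ergodic system $Y$. As $0\le H,g\le1$ and $|\cB|\le2^k$, it follows that
\[
\overline F(z^+)=\int Hg^{|\cB|}\,d\nu\ge\Bigl(\int Hg\,d\nu\Bigr)^{2^k}\ge(\delta-\eta)^{2^k}.
\]
Proposition \ref{corr}(2) now gives $\widetilde F(z)=\widetilde F(z^+)\ge(\delta-\eta)^{4^k}$.

By continuity there are neighborhoods $U_\beta$ of $q_\beta y$, $\beta\subset[k]$, such that $\widetilde F\ge\widetilde F(z)-\eta$ on $\Q^{[k]}(Y)\cap\prod_\beta U_\beta$. Here $q_\emptyset y=y$. For $\beta\ne\emptyset$ the set $N_\beta'=N(y,U_\beta)$ is a nil-neighborhood of $q_\beta$. By \eqref{approx},
\begin{equation}\label{positive}
I(\bn)\ge\kappa\quad\text{if }\bn\notin M\text{ and }n_\beta\in N_\beta'\text{ for all nonempty }\beta\subset[k].
\end{equation}

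\medskip
\noindent\textbf{Step 4. End of the induction.}
Apply the Claim for $k$ to the sets $N_\beta\cap N_\beta'$, and remove $M$ from the resulting set. We obtain a set $W\subset\Z^k$ which is not null. So there is $\tau>0$ such that $W$ has density at least $\tau$ in boxes $\Psi$ with arbitrarily long sides.

If $\bn\in W$ and $m\in D(\bn)$, then $(\bn,m)$ satisfies all the conditions in the Claim for $k+1$. By \eqref{dens} and \eqref{positive}, for each of these boxes $\Psi$ and all large $j$, such pairs have density at least $\tau\kappa/2$ in $\Psi\times\Phi_j$. This proves the Claim for $k+1$.
\end{proof}

\subsection{Recurrence sets without minimality}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $p\subset\F$, where $\F$ is one of the families \eqref{list}. Let $y$ be a point of a minimal $d$-step nilsystem. For every neighborhood $U$ of $py$ we have $N(y,U)\in p\subset\F$. So $(y,py)\in\RP^{[d]}$ by Theorem \ref{HSYmain}(1), and $py=y$ by (N2). Hence $\F_{d,0}\subset p$, that is, $p\subset\F^*_{d,0}$.

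Now suppose that $p\subset\F^*_{d,0}$, and let $C\in p$. Let $y$ be a point of a nilsystem of any step. Its orbit closure is minimal and contains $py$. Every set $N(y,U)$, with $U$ a neighborhood of $py$, lies in $p$ and hence in $\F^*_{d,0}$. By Theorem \ref{HSYmain}(1), $(y,py)\in\RP^{[d]}$, and therefore all these sets lie in $\F_{SG_d}$. Thus, for every $r$, Theorem \ref{transfer} applies with $\cA=\{\alpha\in\cS_d:\alpha\subset[r]\}$. We conclude that $C\in\F_{fSG_d}$. It follows that $C$ also belongs to $\F_{IP_{d+1}}$, $\F_{P_d}$ and $\F_{B_d}$.

Finally, $p$ contains $\F_{d,0}$ and the complement of every null set. So it contains every almost Nil$_d$ Bohr$_0$-set. By Proposition \ref{HSYaux}(2), $C$ satisfies the condition defining $\F_{Poi_d}$ for all ergodic systems. Since $C$ is countable, the ergodic decomposition extends this to all systems. Hence $C\in\F_{Poi_d}\subset\F_{Bir_d}$.
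\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2) and Corollary \ref{corA}]
Suppose that $A$ is not an almost Nil$_d$ Bohr$_0$-set, and let $C=\Z\setminus A$. The sets $C\cap B$, $B\in\F_{d,0}$, generate a filter without null members. So there is an essential ultrafilter $p$ containing $C$ and $\F_{d,0}$. By Theorem \ref{thmB}, $C\in\F_{fSG_d}$, which means that $A\notin\F^*_{fSG_d}$.

The first assertion of the corollary follows from the two parts of Theorem \ref{thmA}. The second holds because the three dual families are contained in $\F^*_{fSG_d}$.
\end{proof}

\section{$d$-step almost automorphy and cubic recurrence sets}\label{sec6}

\subsection{Characterization of $d$-step almost automorphy}

\begin{proof}[Proof of Theorem \ref{thmD}]
$(1)\Rightarrow(2)$ follows from Theorems \ref{HSYmain}(2) and \ref{thmA}(1). Statement (2) implies statement (3) for the family $\F_{fSG_d}$. So it remains to show that (1) and (3) are equivalent for each $\F$ in \eqref{list}.

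$(1)\Rightarrow(3)$. We may take $V$ open. By Theorem \ref{HSYmain}(1), each $y\in X\setminus V$ has an open neighborhood $U_y$ with $N(x,U_y)\notin\F$, that is, $\Z\setminus N(x,U_y)\in\F^*$. Finitely many $U_y$ cover $X\setminus V$. The intersection of the corresponding members of $\F^*$ lies in $N(x,V)$.

$(3)\Rightarrow(1)$. Let $(x,y)\in\RP^{[d]}$. By Proposition \ref{HSYaux}(3), the sets $N(x,U)\cap B$, with $U$ a neighborhood of $y$ and $B\in\F_{d,0}$, generate a filter without null members. So there is an essential ultrafilter $p\supset\F_{d,0}$ with $px=y$. By Theorem \ref{thmB}, $\F^*\subset p$. Then (3) gives $N(x,V)\in p$ for all neighborhoods $V$ of $x$. Hence $y=px=x$.
\end{proof}

\subsection{Cubic version of multiple recurrence sets}

The next lemma builds Poincar\'e recurrence sets of order $d$ out of ordinary Poincar\'e recurrence sets. Given ultrafilters $p_1,\dots,p_d$ and $\alpha=\{i_1<\dots<i_m\}\subset[d]$, write $p_\alpha y=p_{i_1}(p_{i_2}(\cdots(p_{i_m}y)))$, and put $p_\emptyset y=y$.

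\begin{lem}\label{tower}
Let $(Y,S)$ be a distal t.d.s.\ and $y\in Y$. Let $p_1,\dots,p_d$ be ultrafilters containing $\F_{1,0}$. If an open set $O\subset Y$ contains $p_\alpha y$ for all nonempty $\alpha\subset[d]$, then $N(y,O)\in\F_{P_d}$.
\end{lem}

\begin{proof}
Let $A_0$ be a set of positive measure in a measure preserving system. We choose $n_1,\dots,n_d$ successively so that $A_i=A_{i-1}\cap T^{-n_i}A_{i-1}$ has positive measure and
\begin{equation}\label{stage}
S^{n_{\alpha\cap[i]}}p_{\alpha\setminus[i]}y\in O\quad\text{for all nonempty }\alpha\subset[d].
\end{equation}
For $i=0$ this is the hypothesis. Suppose that it holds for $i-1$. The conditions with $i\notin\alpha$ do not change at stage $i$. For the others, consider the point $w=(p_{\alpha\setminus[i]}y)_{\alpha\ni i}$ in a finite power of $Y$. By the conditions at stage $i-1$, the set
\[
U=\prod_{\alpha\ni i}S^{-n_{\alpha\cap[i-1]}}O
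\]
is a neighborhood of $p_iw$, and any $n_i\in N(w,U)$ gives \eqref{stage}.

The orbit closure of $w$ is minimal. For every neighborhood $U'$ of $p_iw$ we have $N(w,U')\in p_i\subset\F^*_{1,0}$. By Theorem \ref{HSYmain}(1) with $d=1$, it follows that $N(w,U)\in\F_{Poi_1}$. So $n_i\in N(w,U)$ can be chosen with $\mu(A_i)>0$.

At the end, $FS(\bn)\subset N(y,O)$, and $A_d=\bigcap_{\alpha\subset[d]}T^{-n_\alpha}A_0$ has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $\F_{P_d}\subset\F_{B_d}\subset\F_{Bir_1}$. Taking duals and using Theorem \ref{HSYmain}(2) with $d=1$, we get $(3)\Rightarrow(2)\Rightarrow(1)$.

Assume (1). Then $x$ is $d$-step AA by Theorem \ref{thmD}. Suppose that $x$ is not AA. Then $\RP^{[1]}\not\subset\RP^{[d]}$, so $X/\RP^{[d]}$ is not equicontinuous. As it is an inverse limit of minimal nilsystems, $X$ has a nilsystem factor $Y=G/\Gamma$ which is not equicontinuous. The image $y$ of $x$ in $Y$ is again $\F^*_{P_d}$-recurrent.

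By (N3), the class $\RP^{[1]}[y]=G_2y$ is connected. It is not a single point, since otherwise the normal subgroup $G_2$ would act trivially and $Y$ would be a rotation. Hence it is infinite. For each $y'$ in this class, Theorem \ref{HSYmain}(1) shows that $N(y',U)$ meets every member of $\F_{1,0}$ whenever $U$ is a neighborhood of $y$. So there is an ultrafilter $p\supset\F_{1,0}$ with $py'=y$.

We choose $p_d,p_{d-1},\dots,p_1$ in this order. Once $p_{i+1},\dots,p_d$ are chosen, take $y'\in\RP^{[1]}[y]$ outside the finite set
\[
\Sigma_i=\{p_\alpha y:\alpha\subset\{i+1,\dots,d\}\},
\]
and take $p_i\supset\F_{1,0}$ with $p_iy'=y$. Since $p_i$ is injective on $Y$, we have $y\notin p_i\Sigma_i$. In the end, $p_\alpha y\ne y$ for all nonempty $\alpha\subset[d]$.

Let $V$ be a closed neighborhood of $y$ containing none of these points. By Lemma \ref{tower}, $N(y,Y\setminus V)\in\F_{P_d}$. This set is disjoint from $N(y,V)\in\F^*_{P_d}$, a contradiction.
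\end{proof}

\begin{cor}\label{corC}
Let $d\ge2$.
\begin{enumerate}
\item If $\theta$ is irrational and $0<\ep<1/(d+1)$, then $\{n:\|n^2\theta\|>\ep\}\in\F_{P_d}$, where $\|\cdot\|$ is the distance to the nearest integer. Hence neither $\F_{P_d}$ nor $\F_{B_d}$ is contained in $\F^*_{d,0}$.
\item Neither $\F_{P_d}$ nor $\F_{B_d}$ has the Ramsey property.
\item $\F_{P_d}\not\subset\F_{Bir_d}$ and $\F_{Poi_d}\not\subset\F_{B_d}$. In particular, $\F_{P_d}$ and $\F_{Poi_d}$ are incomparable, and so are $\F_{B_d}$ and $\F_{Bir_d}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The map $S(a,b)=(a+\theta,b+2a+\theta)$ on $\T^2$ is a minimal $2$-step nilsystem, and $S^n(0,b)=(n\theta,b+n^2\theta)$. Its maximal equicontinuous factor is the first coordinate. As in the previous proof, there is $p\supset\F_{1,0}$ with $p(0,0)=(0,\frac1{d+1})$. Then $p(0,b)=(0,b+\frac1{d+1})$ for all $b$. Apply Lemma \ref{tower} with $y=(0,0)$, all $p_i=p$, and $O=\{(a,b):\|b\|>\ep\}$. The resulting member of $\F_{P_d}$ misses the set $\{n:\|n^2\theta\|<\ep\}$, which belongs to $\F_{2,0}\subset\F_{d,0}$.

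(2) The points of this system are $d$-step AA but not AA. If $\F^*_{P_d}$ or $\F^*_{B_d}$ were a filter, Theorems \ref{thmC} and \ref{thmD} would contradict each other.

(3) The first assertion follows from (1), since $\F_{Bir_d}\subset\F^*_{d,0}$. The set of positive cubes belongs to $\F_{Poi_d}$ by the polynomial Szemer\'edi theorem \cite{BL96}. By Fermat's theorem for exponent $3$ it contains no triple $\{a,b,a+b\}$, so it is not in $\F_{B_d}$. (Perfect powers are used in a similar way in \cite[Remark 5.7]{HSY}.)
\end{proof}

\subsection{Some further questions}

(1) The number $r$ in Theorem \ref{uniform} comes from compactness, and we have no explicit bound for it. For a fixed nilmanifold, is it polynomial in $1/\ep$?

\medskip
(2) Theorem \ref{uniform} holds for all abelian groups, but we prove Theorem \ref{thmA}(2) only for $\Z$. Does it hold for every countable abelian group, with systems of order $d$ in place of nilsystems? The ergodic input to our proof is the structure theorem together with unique ergodicity; for the latter in general abelian groups see \cite{AJS}.

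\appendix

\section{Two examples}\label{app}

Members of $\F^*_{SG_1}$ which are not Bohr$_0$-sets are well known; see \cite{BFW,BDGL}. The first example below is of the same kind.

\begin{prop}\label{ex1}
The set $A=\Z\setminus\{n^3:n\in\N\}$ belongs to $\F^*_{fSG_d}$ for every $d$, and is not a Nil$_k$ Bohr$_0$-set for any $k$. Moreover, for every $d$, Theorem \ref{thmB} fails without the assumption that $p$ is essential.
\end{prop}

\begin{proof}
Let $C$ be the set of positive cubes. As noted in the proof of Corollary \ref{corC}, $C$ contains no triple $\{a,b,a+b\}$. So $A$ meets $SG_d(\bn)$ for all $\bn\in\Z^2$. Also $C\in\F_{Poi_k}\subset\F^*_{k,0}$ for all $k$, so $A\notin\F_{k,0}$. An ultrafilter containing $C$ and $\F_{d,0}$ is contained in $\F^*_{d,0}$ but not in $\F_{fSG_d}$.
\end{proof}

\begin{prop}\label{ex2}
There is a set $A$ which belongs to $\F^*_{SG_d}$ for every $d$, and is not an almost Nil$_k$ Bohr$_0$-set for any $k$. Consequently $\F^*_{fSG_d}\subsetneq\F^*_{SG_d}$, and $\F_{SG_d}$ cannot be added to the list in Theorem \ref{thmB}.
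\end{prop}

\begin{proof}
Let $v(n)$ be the $2$-adic valuation of $n\ne0$, and let $I_j=[4^j,4^j+j]$. Choose a sequence $(l_j)$ which takes each value in $\{0,1,2,\dots\}$ infinitely often. Put
\[
C=\bigcup_{j\ge1}\{n\in I_j:v(n)=l_j\},\qquad A=\Z\setminus C.
\]

Suppose that $SG_1(\bn)\subset C$ for an infinite sequence $\bn$, and let $s_m=n_1+\dots+n_m$. The $n_i$ are positive, so $s_m\to\infty$. Fix $i\ge1$. For large $m$, the elements $s_m$ and $s_m-s_i$ of $C$ lie in the same interval $I_j$, so they have the same valuation. This forces $v(s_i)>v(s_m)$. Repeating the argument, we obtain an infinite strictly decreasing sequence of nonnegative integers, which is absurd. Hence $C\notin\F_{SG_1}$, and $A\in\F^*_{SG_1}\subset\F^*_{SG_d}$.

Let $B=N(y,V)$, where $V$ is an open neighborhood of a point $y$ of a nilsystem $Y$. Being syndetic, $B$ contains a nonzero integer, of valuation $l$ say. Then $\{n\in B:v(n)=l\}$ is a nonempty set of visits to an open set in the distal system $Y\times\Z/2^{l+1}\Z$. So it is syndetic. Its intersection with the union of those $I_j$ for which $l_j=l$ is not null, and it lies in $B\setminus A$. Thus $A$ is not an almost Nil$_k$ Bohr$_0$-set for any $k$.

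By Theorem \ref{thmA}(2), $A\notin\F^*_{fSG_d}$. Finally, some essential ultrafilter contains $C$ and $\F_{d,0}$. It is contained in $\F^*_{d,0}$ but not in $\F_{SG_d}$.
\end{proof}

\end{document}
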